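\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\ext{{\mathcal E}}
\def\cA{{\mathcal A}}
\def\cP{{\mathcal P}}
\def\Om{{\Omega}}
\def\dist{\operatorname{dist}}

\newtheorem{thmnr}{Theorem}[section]
\newtheorem{propnr}[thmnr]{Proposition}
\newtheorem{lemnr}[thmnr]{Lemma}
\newtheorem{definr}[thmnr]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Arbitrary one-variate perturbations of the saddle]{On Fourier restriction for arbitrary one-variate perturbations of the hyperbolic paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 42B10, 42B20}
\thanks{{\em Key words and phrases.} Fourier restriction, ruled surface, critical line, uniform estimate}

\begin{abstract}
This note deals with Fourier restriction to the surfaces $z=xy+h(y).$ For smooth $h$ of finite type, Buschenhenke, M\"uller and Vargas obtained local $L^q$--$L^r$ extension estimates off the critical line $1/q'=2/r.$ We show that for $r>26/7$ the estimate holds for every measurable function $h,$ on the whole plane, on the critical line, and with a constant independent of $h.$ On the critical line this is new even within the class of all smooth $h.$
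\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The purpose of this note is to show that, for a family of hyperbolic surfaces, Fourier restriction estimates beyond the Tomas--Stein exponent need no regularity at all.

For a surface in $\R^3$ with non-vanishing Gaussian curvature, Stein's conjecture predicts that the extension operator maps $L^q$ to $L^r$ when $r>3$ and $1/q'\ge 2/r.$ We call $1/q'=2/r$ the {\it critical line.} For the saddle $z=xy,$ estimates off this line were proved for $r>10/3$ by S. Lee \cite{lee} and A. Vargas \cite{v}, and B. Stovall \cite{sto} showed how to reach the line. The exponent was lowered to $13/4$ by C. H. Cho and J. Lee \cite{chl}, and to $22/7$ by C. Demeter and S. Wu \cite{dw}. Very recently, F. Temur \cite{te} has deduced the full conjecture for the saddle from \cite{dw} and a geometric theorem in the preprint \cite{oa}.

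Perturbations of the saddle were taken up by S. Buschenhenke, D. M\"uller and A. Vargas. After the model case $z=xy+y^3/3$ in \cite{bmv1}, they treated in \cite{bmv2} small pieces of $z=xy+h(y),$ with $h$ smooth and of finite type, for $r>10/3$ and $1/q'>2/r.$ Certain flat functions $h$ followed in \cite{bmv3}. Off the critical line, all smooth hyperbolic surfaces are by now covered: for $r>13/4$ see \cite{bmv4} and also \cite{go}, and for $r>22/7$ the work of S. Guo, D. Liu and Y. Xi \cite{glx}. S. Craig and B. Stovall \cite{cs} have reached the critical line for $r>22/7,$ under a finite type hypothesis which includes all analytic hyperbolic surfaces. In these results the constants depend on higher derivatives of the surface.

\medskip

We consider the graphs
$$
S_h:=\{(x,y,xy+h(y)):(x,y)\in\R^2\},
$$
where $h:\R\to\R$ is merely measurable. With $e(s):=e^{2\pi i s},$ the extension operator is
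$$
\ext_h f(a,b,t):=\int_{\R^2} f(x,y)\,e\big(ax+by+t(xy+h(y))\big)\,dx\,dy,\qquad f\in L^1(\R^2).
$$
When $h$ is smooth, the Hessian determinant of $xy+h(y)$ equals $-1,$ so that $dx\,dy$ is the affine surface measure of $S_h.$ We shall prove the following.

\begin{thmnr}\label{mainresult}
Let $26/7<r\le\infty$ and $1/q'=2/r.$ There is a constant $C_r$ such that
\begin{equation}\label{mainest}
\|\ext_h f\|_{L^r(\R^3)}\le C_r\|f\|_{L^q(\R^2)}
\end{equation}
for every measurable $h:\R\to\R$ and every $f\in L^1\cap L^q(\R^2).$ At the end-point $(q,r)=(13/6,26/7),$ the operators $\ext_h$ are of restricted weak type, uniformly in $h.$
\end{thmnr}

By H\"older's inequality, $\ext_h$ then maps $L^q(\Om)$ to $L^r(\R^3)$ for every $\Om$ of finite measure, whenever $r>26/7$ and $1/q'\ge2/r.$ In this range of $r,$ the main theorem of \cite{bmv2} therefore holds without smoothness, finite type or smallness of $\Om,$ and it includes the critical line. For $r\ge4,$ estimate \eqref{mainest} follows from the usual Tomas--Stein argument, because the kernel of the propagator has modulus $1/|t|$ whatever $h$ is. We know of no earlier estimate with $r<4$ that holds for all measurable $h,$ or that holds on the critical line for all smooth $h.$ These two problems are in fact closely tied.

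\begin{propnr}\label{equiv}
Let $3<r<\infty$ and $1/q'=2/r.$ Suppose that for each smooth $h$ which is flat at $0$ there is a neighborhood $\Om$ of the origin such that $\ext_h:L^q(\Om)\to L^r(\R^3)$ is bounded. Then \eqref{mainest} holds for all measurable $h,$ with a constant independent of $h.$
\end{propnr}

Stein's conjecture thus implies \eqref{mainest} for all $r>3.$ We have not been able to prove or disprove this. For $3<r<26/7$ we obtain nothing new, and the results for smooth surfaces quoted above are not contained in Theorem \ref{mainresult}.

\medskip

Since $S_h$ need not have tangent planes, we cannot use wave packets or curvature conditions on pairs of caps. Instead, we take a partial Fourier transform in $b,$ which turns $\ext_hf$ into a family of waves travelling along lines in the plane. This description of the saddle is familiar from the finite field setting (see, e.g., \cite{lew}). One differencing step, in the spirit of Weyl and van der Corput, then removes $h.$ The gain over the Tomas--Stein estimate comes from the smoothing estimate in Lemma \ref{smoothing}, which is the main new ingredient. The passage from bilinear to linear estimates follows Tao, Vargas and Vega \cite{tvv}, and the decomposition according to the length of the fibers is taken from Stovall \cite{sto}. The proof relies on none of the restriction theorems mentioned above.

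\bigskip

\noindent\textsc{Convention:}
We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C.$ In particular, $C$ never depends on $h.$ Dyadic numbers are the numbers $2^j,$ $j\in\Z.$ The Fourier transform on $\R$ is $\hat g(x)=\int g(A)e(-Ax)\,dA,$ and $\|F\|_{p,\infty}^p:=\sup_{\Lambda>0}\Lambda^p|\{|F|>\Lambda\}|.$ All functions and sets are taken to be Borel measurable, which is no loss of generality.

\section{Symmetries and reduction to waves in the plane}\label{sec:sym}

For $\alpha,\beta>0$ and $c\in\R,$ put
\begin{equation}\label{scaling}
\tilde f(x,y):=f\Big(\frac x\alpha,\frac{y-c}\beta\Big),\qquad
\tilde h(y):=\alpha\beta\, h\Big(\frac{y-c}\beta\Big).
\end{equation}
A change of variables gives
\begin{equation}\label{scaling2}
\ext_{\tilde h}\tilde f(a,b,t)=\alpha\beta\, e(bc)\,\ext_hf\big(\alpha(a+ct),\beta b,\alpha\beta t\big).
\end{equation}
On the critical line, the quotient $\|\ext_hf\|_r/\|f\|_q$ is therefore invariant under \eqref{scaling}.

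\begin{proof}[Proof of Proposition \ref{equiv}]
If the conclusion fails, then for every $j\ge1$ there is a pair $(h_j,f_j)$ whose quotient exceeds $j.$ We may assume that $h_j\in C_0^\infty(\R)$ and that $f_j$ has compact support. Indeed, if we truncate $f_j$ and approximate $h_j$ almost everywhere, the extensions converge pointwise, and Fatou's lemma applies.

Now apply \eqref{scaling}. Choose first $c$ and $\beta$ so that $\tilde h_j$ and $\tilde f_j$ are supported where $2^{-j}<y<2^{1-j}.$ Then choose $\alpha$ so small that $\|\tilde h_j\|_{C^j}\le2^{-j}$ and that $\tilde f_j$ is supported where $|x|\le 2^{-j}.$ The function $h:=\sum_j\tilde h_j$ is smooth and flat at $0,$ and $\ext_h\tilde f_j=\ext_{\tilde h_j}\tilde f_j.$ So $\ext_h$ is unbounded on $L^q(\Om)$ for every neighborhood $\Om$ of the origin, contrary to the hypothesis.
\end{proof}

From now on we write $\ext$ for $\ext_h,$ and $z=(a,t)$ for points of the plane. Let
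$$
\pi_yz:=a+ty,\qquad v_y:=(-y,1),
$$
so that $v_y$ spans the kernel of $\pi_y.$ If $f$ is bounded and has bounded support, then
\begin{equation}\label{slices}
\ext f(a,b,t)=\int g_y(\pi_yz)\,e(th(y))\,e(by)\,dy,
\end{equation}
where $g_y(A):=\int f(x,y)e(Ax)\,dx.$ By Plancherel's theorem,
\begin{equation}\label{rho}
\rho(z):=\int|\ext f(a,b,t)|^2\,db=\int|g_y(\pi_yz)|^2\,dy .
\end{equation}
The only transversality that we shall need is expressed by the identity
\begin{equation}\label{transv}
\int_{\R^2}F_1(\pi_{y_1}z)F_2(\pi_{y_2}z)\,dz=\frac1{|y_1-y_2|}\int F_1\int F_2,\qquad F_1,F_2\ge0 .
\end{equation}

\section{Elimination of the perturbation and a smoothing estimate}\label{sec:smooth}

Throughout this section, $k$ is a fixed real number with $|k|\ge1.$

\subsection{The differencing step}\label{diffstep}
By \eqref{slices}, the Fourier transform in $b$ of a product $\ext f_1\overline{\ext f_2}$ is a superposition of functions of the form
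$$
g(\pi_yz)\,\overline{\tilde g(\pi_{y+k}z)}\,e(t\omega),\qquad \omega=h(y)-h(y+k).
$$
We test such a function against a bounded function $\Psi$ with bounded support. The substitution $A=\pi_{y+k}z$ gives
\begin{equation}\label{testing}
\int\Psi(z)\,g(\pi_yz)\,\overline{\tilde g(\pi_{y+k}z)}\,e(t\omega)\,dz=\int X(A)\overline{\tilde g(A)}\,dA,
\end{equation}
where
\begin{equation}\label{defX}
X(A):=\int\Psi\big(A-t(y+k),t\big)\,g(A-kt)\,e(t\omega)\,dt .
\end{equation}
Expand $|X|^2,$ and write the two time variables as $t\pm s/2.$ With
$$
z_\pm:=z\pm\tfrac s2v_{y+k},\qquad\text{so that}\quad \pi_yz_\pm=\pi_yz\mp\tfrac{ks}2,
$$
we obtain
\begin{equation}\label{Xsquare}
\|X\|_2^2=\int e(s\omega)\int\Psi(z_+)\overline{\Psi(z_-)}\;g(\pi_yz_+)\overline{g(\pi_yz_-)}\,dz\,ds .
\end{equation}
The perturbation now appears only in the unimodular factor $e(s\omega),$ outside the inner integral. Here we have used that $th(y)$ is linear in $t.$ Some such property has to be used, since Bourgain's example \cite{bo} shows that the Tomas--Stein range cannot be improved if terms like $t^2y^2$ are allowed in the phase.

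To separate $\Psi$ from $g,$ we introduce the ambiguity function
$$
\cA g(s,\eta):=\int g\big(A-\tfrac s2\big)\overline{g\big(A+\tfrac s2\big)}\,e(-\eta A)\,dA
$$
and, for $\Psi_1,\Psi_2\in L^2(\R^2),$ the function
$$
\cP(\Psi_1,\Psi_2)(y,s,\eta):=\int\Psi_1(z_+)\overline{\Psi_2(z_-)}\,e(\eta\,\pi_yz)\,dz .
$$
If $g$ is a Schwartz function, then by Fourier inversion
\begin{multline}\label{separate}
\int\Psi_1(z_+)\overline{\Psi_2(z_-)}\;g(\pi_yz_+)\overline{g(\pi_yz_-)}\,dz\\
=\int\cA g(ks,\eta)\,\cP(\Psi_1,\Psi_2)(y,s,\eta)\,d\eta .
\end{multline}
Moreover, $\cA g(s,\eta)=\int\hat g(x+\frac\eta2)\overline{\hat g(x-\frac\eta2)}e(-sx)\,dx.$ Plancherel's theorem in $s$ therefore shows that, for every $\Xi>0,$
\begin{equation}\label{ambig}
\begin{split}
\int_{|\eta|\le2\Xi}\int|\cA g(ks,\eta)|^2\,ds\,d\eta
&\le\iint_{|x-x'|\le2\Xi}|\hat g(x)|^2|\hat g(x')|^2\,dx\,dx'\\
&\le\|g\|_2^2\,\min\big\{4\Xi\|\hat g\|_\infty^2,\ \|g\|_2^2\big\}.
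\end{split}
\end{equation}

\subsection{The smoothing estimate}
The next lemma shows that $\cP$ decays in $|s\eta|$ once we integrate over the directions $y.$

\begin{lemnr}\label{smoothing}
For all $N>0$ and $\Psi_1,\Psi_2\in L^2(\R^2),$
\begin{equation}\label{smoothest}
\iint\limits_{N\le|s\eta|\le4N}\int_\R|\cP(\Psi_1,\Psi_2)(y,s,\eta)|^2\,dy\,ds\,d\eta
\lesssim N^{-1/3}\|\Psi_1\|_2^2\|\Psi_2\|_2^2 .
\end{equation}
\end{lemnr}

\begin{proof}
By homogeneity and polarization we may assume that $\Psi_1=\Psi_2=\Psi.$ At each point $(y,s,\eta),$ the value of $\cP:=\cP(\Psi,\Psi)$ depends continuously on $\Psi\in L^2.$ By Fatou's lemma we may thus take $\Psi$ to be a Schwartz function.

Write $\Psi(a,t)=\int\psi(\xi,t)e(a\xi)\,d\xi,$ and $\zeta=(\xi,t).$ Carrying out the integration in $a,$ we find
$$
\cP(y,s,\eta)=\int F(\zeta)\,e\big(y(\eta t-s\xi)\big)\,d\zeta,
$$
where
$$
F(\zeta):=\psi\big(\xi-\tfrac\eta2,t+\tfrac s2\big)\,\overline{\psi\big(\xi+\tfrac\eta2,t-\tfrac s2\big)}\,e(-ks\xi).
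$$
As a function of $y,$ this is the restriction of the Fourier transform of $F$ to the line orthogonal to $(\eta,s).$ The projection-slice formula, applied to the autocorrelation of $F,$ gives for $(\eta,s)\neq0$
$$
\int|\cP(y,s,\eta)|^2\,dy=\int_\R\int_{\R^2}F\big(\zeta+\tfrac\mu2(\eta,s)\big)\overline{F\big(\zeta-\tfrac\mu2(\eta,s)\big)}\,d\zeta\,d\mu .
$$
Put $\Theta_\zeta(w):=\psi(\zeta+w)\psi(\zeta-w)$ for $w\in\R^2,$ and note that
\begin{equation}\label{Theta}
\iint|\Theta_\zeta(w)|^2\,dw\,d\zeta=\tfrac14\|\Psi\|_2^4 .
\end{equation}
In terms of $\Theta_\zeta,$ the integrand above equals
$$
\Theta_\zeta\big(\tfrac{\mu-1}2\eta,\tfrac{\mu+1}2s\big)\;
\overline{\Theta_\zeta\big(\tfrac{\mu+1}2\eta,\tfrac{\mu-1}2s\big)}\;e(-k\mu s\eta).
$$
We pass from $(\eta,s,\mu)$ to the variables
$$
w_1:=\tfrac{\mu-1}2\eta,\qquad w_2:=\tfrac{\mu+1}2s,\qquad \nu:=\tfrac{\mu+1}{\mu-1}.
$$
Then $\eta=(\nu-1)w_1,$ $s=(1-1/\nu)w_2$ and $\mu=(\nu+1)/(\nu-1).$ With $\lambda:=w_1w_2,$ this yields
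$$
s\eta=\lambda\frac{(\nu-1)^2}\nu,\qquad \mu s\eta=\lambda\Big(\nu-\frac1\nu\Big),\qquad
d\eta\,ds\,d\mu=2\,dw\,\frac{d\nu}{|\nu|},
$$
and also $dw=d\lambda\,dw_1/|w_1|.$ Let $\vartheta_{\zeta,\lambda}(w_1):=\Theta_\zeta(w_1,\lambda/w_1).$ The left-hand side of \eqref{smoothest} becomes
\begin{equation}\label{convform}
2\iint\bigg(\iint\vartheta_{\zeta,\lambda}(w_1)\overline{\vartheta_{\zeta,\lambda}(\nu w_1)}\,\kappa_\lambda(\nu)\,\frac{d\nu}{|\nu|}\frac{dw_1}{|w_1|}\bigg)\,d\lambda\,d\zeta,
\end{equation}
where $\kappa_\lambda(\nu):=e\big(-k\lambda(\nu-1/\nu)\big)$ on the set
$$
D_\lambda:=\big\{\nu\ne0:N\le|\lambda|(\nu-1)^2/|\nu|\le4N\big\},
$$
and $\kappa_\lambda:=0$ elsewhere.

For $\nu=\pm e^\theta$ we have $(\nu-1)^2/|\nu|=2\cosh\theta\mp2$ and $\nu-1/\nu=\pm2\sinh\theta.$ For each sign, $D_\lambda$ therefore corresponds to at most two intervals in $\theta,$ on which
\begin{equation}\label{coshbig}
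4|\lambda|\cosh\theta\ge N .
\end{equation}
These intervals have length $\lesssim1,$ because the logarithmic derivative of $2\cosh\theta\mp2$ has modulus at least $\tanh(1/2)$ for $|\theta|\ge1.$ By Cauchy--Schwarz and \eqref{Theta}, the integral \eqref{convform} thus converges absolutely, which justifies the preceding changes in the order of integration.

The inner double integral in \eqref{convform} is the quadratic form of a convolution operator on the multiplicative group $\R\setminus\{0\}.$ The characters of this group are $|\nu|^{2\pi i\tau}$ and $\operatorname{sgn}(\nu)|\nu|^{2\pi i\tau},$ $\tau\in\R.$ So the group Fourier transform of $\kappa_\lambda$ is, up to signs, a sum of at most four integrals
$$
\int_Je\big(\tau\theta\mp2k\lambda\sinh\theta\big)\,d\theta
$$
over intervals $J$ on which \eqref{coshbig} holds. There the third derivative of the phase has modulus $2|k\lambda|\cosh\theta\ge N/2.$ By van der Corput's lemma \cite[Ch.~VIII, Proposition 2]{st}, each of these integrals is $O(N^{-1/3}),$ uniformly in $\tau,$ $\lambda$ and $k.$ Plancherel's theorem on the group now bounds \eqref{convform} by a constant times
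$$
N^{-1/3}\iiint|\vartheta_{\zeta,\lambda}(w_1)|^2\,\frac{dw_1}{|w_1|}\,d\lambda\,d\zeta,
$$
and \eqref{Theta} finishes the proof.
\end{proof}

\section{Bilinear estimates for separated strips}\label{sec:bilin}

\begin{definr}
Let $\sigma>0,$ and let $Y\subset\R$ have finite measure. A function $f$ on $\R^2$ with bounded support is {\em of type $(\sigma,Y)$} if $|f|\le1,$ if $f(\cdot,y)=0$ for $y\notin Y,$ and if $\|f(\cdot,y)\|_2^2\le\sigma$ for every $y.$
\end{definr}

\begin{thmnr}\label{bilinear}
Let $I_1,I_2$ be intervals of length $\ell$ with $\ell\le\dist(I_1,I_2)\le2\ell.$ For $i=1,2,$ let $f_i$ be of type $(\sigma_i,Y_i),$ where $Y_i\subset I_i.$ Then
\begin{equation}\label{bilinest}
\|\ext f_1\,\ext f_2\|_{13/7,\infty}^{13/7}\lesssim\prod_{i=1}^2\big(\sigma_i|Y_i|\big)^{6/7}\Big(\frac{|Y_i|}\ell\Big)^{2/7}.
\end{equation}
\end{thmnr}

\subsection{Reduction to unit scale and the exceptional set}
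By \eqref{scaling2}, the scaling \eqref{scaling} with $\alpha=\ell$ and $\beta=1/\ell$ changes neither side of \eqref{bilinest}. Choosing $c$ suitably, we may thus assume that $\ell=1$ and $I_1\cup I_2\subset[0,4].$ We may also assume that $|Y_1|,|Y_2|>0.$

Put $u_i:=\ext f_i$ and $m_i:=\sigma_i|Y_i|,$ so that $\|f_i\|_2^2\le m_i.$ Let $g_{i,y}$ and $\rho_i$ be associated to $f_i$ as in \eqref{slices} and \eqref{rho}. For dyadic $T,$ the function
$$
M_{i,T}(z):=\int_{Y_i}\int_{|A-\pi_yz|\le100T}|g_{i,y}(A)|^2\,dA\,dy
$$
measures the mass which passes within distance about $T$ of the point $z.$ Clearly $M_{i,T}\le m_i.$ We fix a parameter $K>0,$ to be chosen later, and define
$$
R_i:=\frac{K|Y_i|^3}{\sigma_i},\qquad
G_i:=\big\{z:M_{i,T}(z)\le m_i(T/R_i)^{1/2}\ \text{for all dyadic }T\big\}.
$$
The {\it exceptional set} is $B:=\R^2\setminus(G_1\cup G_2).$

\begin{lemnr}\label{badset}
We have
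$$
\int_B\int_\R|u_1u_2|\,db\,dz\lesssim K|Y_1|^2|Y_2|^2 .
$$
\end{lemnr}

\begin{proof}
Since $\dist(I_1,I_2)\ge1,$ identity \eqref{transv} gives
$$
\int\rho_1\rho_2\,dz\le m_1m_2,\qquad \int M_{1,T_1}M_{2,T_2}\,dz\lesssim T_1T_2\,m_1m_2 .
$$
If $z\in B,$ there are dyadic numbers $T_i\le R_i$ with $M_{i,T_i}(z)>m_i(T_i/R_i)^{1/2},$ $i=1,2.$ By Chebyshev's inequality,
$$
|B|\lesssim\sum_{T_1\le R_1}\sum_{T_2\le R_2}(T_1R_1)^{1/2}(T_2R_2)^{1/2}\lesssim R_1R_2 .
$$
Applying Cauchy--Schwarz first in $b$ and then in $z,$ we conclude that
$$
\int_B\int_\R|u_1u_2|\,db\,dz\le\int_B(\rho_1\rho_2)^{1/2}\,dz\lesssim(R_1R_2m_1m_2)^{1/2}.
$$
This is the claim, as $R_im_i=K|Y_i|^4.$
\end{proof}

\subsection{The gain outside the exceptional set}

\begin{lemnr}\label{goodset}
For $i=1,2,$
$$
\int_{G_i}\int_\R|u_1u_2|^2\,db\,dz\lesssim K^{-1/6}m_1m_2 .
$$
\end{lemnr}

\begin{proof}
By symmetry we may take $i=1.$ Put $Y(k):=Y_1\cap(Y_2-k).$ This set is empty unless $1\le|k|\le4.$ By \eqref{slices}, $u_1\overline{u_2}=\int V_k(z)e(-bk)\,dk,$ where
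$$
V_k(z):=\int_{Y(k)}g_{1,y}(\pi_yz)\,\overline{g_{2,y+k}(\pi_{y+k}z)}\,e\big(t(h(y)-h(y+k))\big)\,dy .
$$
We have $\int|Y(k)|\,dk=|Y_1||Y_2|.$ By Plancherel's theorem in $b,$ it is therefore enough to show that, for each fixed $k$ with $1\le|k|\le4,$
\begin{equation}\label{fixedk}
\|V_k\|_{L^2(G_1)}^2\lesssim K^{-1/6}\sigma_1\sigma_2\,|Y(k)| .
\end{equation}

Let $\Psi$ be a bounded function with bounded support which vanishes outside $G_1$ and satisfies $\|\Psi\|_2=1.$ Define $X_y$ by \eqref{defX}, with $g=g_{1,y}$ and $\omega=h(y)-h(y+k).$ By \eqref{testing} and Cauchy--Schwarz,
$$
\Big|\int\Psi V_k\,dz\Big|^2\le\sigma_2|Y(k)|\int_{Y(k)}\|X_y\|_2^2\,dy .
$$
By duality, \eqref{fixedk} will follow from
\begin{equation}\label{Xest}
\int_{Y(k)}\|X_y\|_2^2\,dy\lesssim K^{-1/6}\sigma_1 .
\end{equation}

To prove this, we split the $s$-integral in \eqref{Xsquare} into the ranges $T\le|s|<2T,$ with $T$ dyadic. For given $T,$ we tile the plane by squares $Q$ of side length $T,$ and write $\Psi=\sum_Q\Psi_Q$ with $\Psi_Q:=\Psi\chi_Q.$ Only squares which meet $G_1$ occur, and in each of them we pick a point $z_Q\in Q\cap G_1.$

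For $y\in Y(k),$ both $y$ and $y+k$ lie in $[0,4].$ Hence $|z_+-z_-|\le10T,$ and $\pi_y$ has norm at most $5.$ It follows that $\Psi_Q(z_+)\overline{\Psi_{Q'}(z_-)}$ vanishes unless $\dist(Q,Q')\le10T$ and $|\pi_yz_\pm-\pi_yz_Q|\le60T.$ Fix a smooth function $0\le\varphi\le1$ which equals $1$ on $[-60,60]$ and is supported in $[-100,100].$ In the term of \eqref{Xsquare} belonging to $T,Q,Q',$ we may then replace $g_{1,y}$ by the smooth, compactly supported function
$$
g_{y}^Q(A):=g_{1,y}(A)\,\varphi\Big(\frac{A-\pi_yz_Q}T\Big).
$$
It satisfies $\|\widehat{g_y^Q}\|_\infty\le\|\hat\varphi\|_1$ and $\|g_y^Q\|_2^2\le\sigma_1.$ Moreover, since $z_Q\in G_1,$
$$
\int_{Y(k)}\|g_y^Q\|_2^2\,dy\le M_{1,T}(z_Q)\le m_1\min\{1,T/R_1\}^{1/2}.
$$

For dyadic $\Xi,$ let $U_{T,\Xi}$ be the set of all $(y,s,\eta)$ with $y\in Y(k),$ $T\le|s|<2T$ and $\Xi\le|\eta|<2\Xi.$ From \eqref{Xsquare} and \eqref{separate} we get
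$$
\int_{Y(k)}\|X_y\|_2^2\,dy\le\sum_{T,\Xi}\sum_{Q,Q'}\int_{U_{T,\Xi}}|\cA g_y^Q(ks,\eta)|\,|\cP(\Psi_Q,\Psi_{Q'})|\,dy\,ds\,d\eta,
$$
where the inner sum is over the squares of side length $T$ with $\dist(Q,Q')\le10T.$ By \eqref{ambig} and the bounds on $g_y^Q,$
$$
\int_{U_{T,\Xi}}|\cA g_y^Q(ks,\eta)|^2\,dy\,ds\,d\eta\lesssim m_1\min\{1,T/R_1\}^{1/2}\min\{\Xi,\sigma_1\}.
$$
By Lemma \ref{smoothing} with $N=T\Xi,$
$$
\|\cP(\Psi_Q,\Psi_{Q'})\|_{L^2(U_{T,\Xi})}\lesssim(T\Xi)^{-1/6}\|\Psi_Q\|_2\|\Psi_{Q'}\|_2 .
$$
Each square is paired with boundedly many others, so $\sum_{Q,Q'}\|\Psi_Q\|_2\|\Psi_{Q'}\|_2\lesssim1.$ By Cauchy--Schwarz, the left-hand side of \eqref{Xest} is thus at most a constant times
$$
m_1^{1/2}\sum_TT^{-1/6}\min\{1,T/R_1\}^{1/4}\sum_\Xi\Xi^{-1/6}\min\{\Xi,\sigma_1\}^{1/2}
\lesssim m_1^{1/2}R_1^{-1/6}\sigma_1^{1/3}.
$$
By the definitions of $m_1$ and $R_1,$ the last expression equals $K^{-1/6}\sigma_1.$
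\end{proof}

\begin{proof}[Proof of Theorem \ref{bilinear}]
Let $\Lambda>0.$ Lemmas \ref{badset} and \ref{goodset} show that
$$
|\{|u_1u_2|>\Lambda\}|\lesssim\frac{K|Y_1|^2|Y_2|^2}\Lambda+\frac{m_1m_2}{K^{1/6}\Lambda^2}
$$
for every $K>0.$ If $K^{7/6}=m_1m_2/(\Lambda|Y_1|^2|Y_2|^2),$ both terms are equal to $\Lambda^{-13/7}(m_1m_2)^{6/7}(|Y_1||Y_2|)^{2/7}.$
\end{proof}

\section{Summation over strips and fibers: proof of Theorem \ref{mainresult}}\label{sec:linear}

Put $p:=13/7.$ We first remove the separation of the strips. In doing so we keep a gain for sets $Y_1,Y_2$ of very different size.

\begin{lemnr}\label{whitney}
If $f_i$ is of type $(\sigma_i,Y_i)$ with $|Y_i|>0,$ $i=1,2,$ then
$$
\|\ext f_1\,\ext f_2\|_{p,\infty}\lesssim\big(\sigma_1|Y_1|\,\sigma_2|Y_2|\big)^{6/13}\min\Big\{\frac{|Y_1|}{|Y_2|},\frac{|Y_2|}{|Y_1|}\Big\}^{1/13}.
$$
\end{lemnr}

\begin{proof}
For distinct dyadic intervals of equal length, write $I_1\sim I_2$ if they are not adjacent but have adjacent parents. Each interval is related to at most three others, and the squares $I_1\times I_2$ partition $\R^2$ minus the diagonal. With $f_{i,I}:=f_i\chi_{\R\times I},$ we therefore have the absolutely convergent expansion
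$$
\ext f_1\,\ext f_2=\sum_{\ell\text{ dyadic}}H_\ell,\qquad
H_\ell:=\sum_{I_1\sim I_2,\ |I_1|=\ell}\ext f_{1,I_1}\,\ext f_{2,I_2}.
$$

Fix $\ell.$ As a function of $b,$ the term belonging to $(I_1,I_2)$ has its spectrum in $I_1+I_2.$ Let $P_{I_1,I_2}$ be the Fourier multiplier operator in $b$ given by a translate and dilate of a fixed bump function, equal to $1$ on $I_1+I_2$ and supported in the doubled interval. These doubled intervals have bounded overlap. Hence the map $(F_{I_1,I_2})\mapsto\sum P_{I_1,I_2}F_{I_1,I_2}$ is bounded from $L^1$ to $L^1$ and from $L^2$ to $L^2,$ uniformly in $\ell,$ where the indices carry the counting measure. By real interpolation \cite[Section 5.3]{bl}, it is also bounded from $L^{p,\infty}$ to $L^{p,\infty}.$ Together with Theorem \ref{bilinear}, this gives
\begin{align*}
\|H_\ell\|_{p,\infty}^p&\lesssim\sum_{I_1\sim I_2}\|\ext f_{1,I_1}\,\ext f_{2,I_2}\|_{p,\infty}^p\\
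&\lesssim(\sigma_1\sigma_2)^{6/7}\ell^{-4/7}\sum_{I_1\sim I_2}\big(|Y_1\cap I_1|\,|Y_2\cap I_2|\big)^{8/7}.
\end{align*}
We use $|Y_i\cap I_i|^{8/7}\le|Y_i\cap I_i|^{1/2}\min\{|Y_i|,\ell\}^{9/14}$ and Cauchy--Schwarz to get
\begin{align*}
\|H_\ell\|_{p,\infty}^p&\lesssim\prod_{i=1}^2\sigma_i^{6/7}\ell^{-2/7}|Y_i|^{1/2}\min\{|Y_i|,\ell\}^{9/14}\\
&\le\prod_{i=1}^2\big(\sigma_i|Y_i|\big)^{6/7}\min\Big\{\frac\ell{|Y_i|},\frac{|Y_i|}\ell\Big\}^{2/7}.
\end{align*}
Since $p>1,$ the space $L^{p,\infty}$ is normable, so we may take $p$-th roots and sum over $\ell.$ If $\delta\le1$ is the ratio of the smaller to the larger of $|Y_1|,|Y_2|,$ then
$$
\sum_\ell\prod_{i=1}^2\min\Big\{\frac\ell{|Y_i|},\frac{|Y_i|}\ell\Big\}^{2/13}\lesssim\delta^{2/13}\big(1+\log(1/\delta)\big)\lesssim\delta^{1/13},
$$
and the lemma follows.
\end{proof}

We can now prove the restricted weak type estimate
\begin{equation}\label{rwt}
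\|\ext f\|_{26/7,\infty}\lesssim|\Om|^{6/13}\qquad\text{whenever}\quad|f|\le\chi_\Om,\quad 0<|\Om|<\infty .
\end{equation}
By truncation and Fatou's lemma we may assume that $\Om$ is bounded, and by \eqref{scaling} that $|\Om|=1/2.$ Let $\Om_y:=\{x:(x,y)\in\Om\},$ and put, for $n\in\Z,$
$$
Y_n:=\{y:2^{n-1}<|\Om_y|\le2^n\},\qquad u_n:=\ext(f\chi_{\R\times Y_n}),\qquad m_n:=2^n|Y_n| .
$$
We discard the indices with $|Y_n|=0.$ Then $\ext f=\sum_nu_n$ and $\sum_nm_n\le1,$ and $f\chi_{\R\times Y_n}$ is of type $(2^n,Y_n).$ For $n\ge n',$ Lemma \ref{whitney} gives
\begin{equation}\label{levels}
\begin{split}
\|u_nu_{n'}\|_{p,\infty}&\lesssim(m_nm_{n'})^{6/13}\Big(2^{n'-n}\frac{m_n}{m_{n'}}\Big)^{1/13}\\
&\le2^{-(n-n')/13}(m_nm_{n'})^{7/26},
\end{split}
\end{equation}
because $m_n,m_{n'}\le1$ and $5/13\ge7/26.$ Next,
$$
|\ext f|^4\le24\sum_{n_1\le n_2\le n_3\le n_4}|u_{n_1}u_{n_4}|\,|u_{n_2}u_{n_3}| .
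$$
For $0<\gamma<1,$ a lemma of Stein, Taibleson and Weiss \cite{stw} states that
$$
\Big\|\sum_jF_j\Big\|_{\gamma,\infty}^\gamma\le\frac{2-\gamma}{1-\gamma}\sum_j\|F_j\|_{\gamma,\infty}^\gamma .
$$
We apply it with $\gamma=p/2=13/14.$ By H\"older's inequality for weak Lebesgue spaces and \eqref{levels}, we obtain
\begin{align*}
\|\ext f\|_{26/7,\infty}^{26/7}=\big\||\ext f|^4\big\|_{\gamma,\infty}^\gamma
&\lesssim\sum_{n_1\le n_2\le n_3\le n_4}2^{-(n_4-n_1)/14}(m_{n_1}m_{n_2}m_{n_3}m_{n_4})^{1/4}\\
&\lesssim\sum_nm_n\le1 .
\end{align*}
In the second line we have replaced the geometric mean by the arithmetic mean, and then summed over the three remaining indices. This proves \eqref{rwt}.

Finally, $\|\ext f\|_\infty\le\|f\|_1.$ Both $(q,r)=(1,\infty)$ and $(q,r)=(13/6,26/7)$ lie on the critical line, and $q\le r$ between them. The Marcinkiewicz interpolation theorem \cite[Section 5.3]{bl} therefore yields \eqref{mainest} for $26/7<r\le\infty,$ with a constant depending only on $r.$ The proof of Theorem \ref{mainresult} is complete.
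\hfill$\Box$

\end{document}
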